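\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[total={6.4in,8.6in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\title{\bf On a One-step Proof of the Well-posedness of Nonparametric
$Q$-function Estimation in Off-policy Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

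\begin{abstract}
We revisit the well-posedness theorem of \citet{chenqi} for off-policy evaluation
in a discounted Markov decision process with continuous states and actions. Under
bounds on the data and transition densities, it states that the $L^2$ Bellman
residual controls the $L^2$ error of a $Q$-function for every discount factor.
Earlier proofs propagate distributions forward under the target policy. We give a
proof that uses a single transition: the transition operator turns the error into
a bounded function, and the sup-norm contraction is applied to that function. No
multi-step distribution, series or limit is needed. The argument gives the full
theorem with smaller constants. In particular, the bound on the $L^2$-measure of
ill-posedness drops from the order of the density ratio to its square root. We then
find the best possible constant in the error bound and show that the square-root
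order cannot be improved.
\end{abstract}

\section{Introduction}

Batch reinforcement learning (RL) has to assess a policy using data that another
policy produced. A common way to carry out this off-policy evaluation (OPE) is to
look for a function whose Bellman residual is small in mean square under the data
distribution. The function is useful only if a small residual forces it to be close
to the true $Q$-function. This needs proof, because the Bellman operator of the
target policy need not be a contraction in the $L^2$-norm of the data.

\citet[Theorem 1]{chenqi} established the implication for every discount factor
$\gamma<1$, assuming that the data density is bounded above and below and that the
transition density is bounded above. They expressed it as the well-posedness of a
nonparametric instrumental variables (NPIV) model. It is the central theorem of
their paper and the starting point of their study of minimax rates. Our subject is
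this theorem. We do not reprove the rate results, which require further statistical
arguments.

Our main contribution is a simpler proof. Let $P$ be the transition operator of the
target policy, let $f$ be the error, and let $g=f-\gamma Pf$ be its residual. The
density bounds give $\norm{Pu}_\infty\le\kappa\norm{u}_2$ for all $u\in L^2$, where
$\kappa^2$ is the ratio of the upper bound to the lower bound. So $Pf$ is bounded
even if $f$ is not. Applying $P$ to $f=g+\gamma Pf$ gives
\[
\norm{Pf}_\infty\le\kappa\norm{g}_2+\gamma\norm{Pf}_\infty,
\qquad\text{and therefore}\qquad
\norm{f}_2\le\norm{g}_2+\gamma\norm{Pf}_\infty\le\frac{\kappa}{1-\gamma}\norm{g}_2 .
\]
This is the whole proof of the main inequality. The same bound on $Pf$ shows that
the $L^2$-measure of ill-posedness is at most $\kappa/(1-\gamma)$, whereas the
original bound is of order $\kappa\sqrt{1+\gamma^2\kappa^2}/(1-\gamma)$. As a
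complement, we show by examples that little is lost in either estimate.

\subsection{Closely Related Work}

The earlier arguments known to us, for this theorem or for close variants, are of
three kinds. The first expands the error over time. \citet{chenqi} use a truncated
telescoping sum and then let the truncation level grow. The shortest version uses
the Neumann series $f=\sum_{t\ge0}\gamma^tP^tg$; see \citet[Lemma 5.1]{jiao} and
\citet[Lemma H.4]{hao}, who take control of the future distributions as a
hypothesis. To reach the theorem from its own assumptions in this way, one shows by
induction that every $t$-step density is dominated by the data density, applies
Jensen's inequality and a change of measure for each $t$, checks that the remainder
$\gamma^tP^tf$ vanishes in $L^2$, and sums the series. Our proof keeps Jensen's
inequality for $t=1$ and replaces the rest by one rearrangement.

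The second kind constructs the discounted occupancy measure of the target policy,
proves a contraction in its $L^2$-norm, and compares that norm with the norm of the
data; see \citet[Lemma S3]{vdl}. The third, used by
\citet[Propositions 1 and 5]{xiejiang} for the optimal $Q$-function, introduces the
class of all distributions dominated by a multiple of the data distribution, shows
that transitions preserve this class, and runs a recursion over it. The third
argument is the closest to ours. We need neither an auxiliary measure nor a class
of distributions. On the other hand, arguments based on occupancy measures also
apply to some kernels without a bounded density, which lie outside both the theorem
of Chen and Qi and this paper. A necessary and sufficient condition for
well-posedness is given by \citet[Section 4.4]{wang}.

The ingredients of our proof are classical. One-step domination of the transition
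kernel is due to \citet{munos03}, and \citet{munos03,munos07} used it, together
with resolvent expansions, to bound the sup-norm loss of a policy by weighted $L^p$
errors. For finite state spaces, \citet{tang} bound $|f|$ pointwise by
$|g|+\gamma\norm{g}_\infty/(1-\gamma)$. Passing from an unknown function to its
smoother image under the kernel is a standard device for integral equations of the
second kind \citep{sloan,atkinson}, and $L^2$-to-sup-norm bounds play a similar
role in smooth backfitting \citep{mammen}. What we add is the observation that this
device alone proves the well-posedness theorem, and the constants that result. No
result from these works is used in our proofs.

Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:wp}
contains the complete proof of the well-posedness theorem. Section~\ref{sec:lower}
discusses the optimality of the constants, and Section~\ref{sec:concl} concludes.
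The appendix proves the result of Section~\ref{sec:lower} and is not needed for the
main theorem.

\section{Preliminaries and Notation}\label{sec:prelim}

Let $\calS$ and $\calA$ be the state and action spaces, with
$\calX=\calS\times\calA\subseteq\mathbb{R}^d$. We write $x=(s,a)$ and
$x'=(s',a')$. A stationary policy is a conditional density of the action given the
state. We fix a target policy $\pi$ and a discount factor $0\le\gamma<1$, and make
two assumptions on the trajectory $\{(S_t,A_t,R_t)\}_{t\ge0}$.

\begin{assumption}\label{ass:markov}
Given $(S_t,A_t)=x$ and the earlier history, $S_{t+1}$ has a density
$q(\cdot\mid x)$ that depends only on $x$.
\end{assumption}

\begin{assumption}\label{ass:data}
The observed trajectories have length $T$, and their actions are drawn from a
stationary behavior policy $\pi^b$.
\end{assumption}

Let $\mu$ be the average over $0\le t<T$ of the densities of $(S_t,A_t)$ under
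$\pi^b$. This is the density $\bar d^{\pi^b}_T$ of \citet{chenqi}. The one-step
density of the target policy and its transition operator are
\[
q^\pi(x'\mid x)=q(s'\mid x)\,\pi(a'\mid s'),
\qquad
Pf(x)=\int_{\calX}f(x')\,q^\pi(x'\mid x)\dd x'.
\]
If the rewards are bounded and have conditional mean $r(x)$, the $Q$-function
$Q^\pi=\sum_{t\ge0}\gamma^tP^tr$ satisfies the Bellman equation
$Q^\pi=r+\gamma PQ^\pi$. The rewards serve only to interpret the results and do not
enter the proofs.

\textit{Notation}: Throughout, $X$ has density $\mu$, and $S'$ has conditional
density $q(\cdot\mid X)$. For a function of $X$ or of $(X,S')$, $\norm{\cdot}_2$ is
the $L^2$-norm under this law. We write $L^2$ for the real measurable functions $f$
on $\calX$ with $\norm{f}_2<\infty$, and $\norm{f}_\infty=\sup_x|f(x)|$. Finally,
$f^\pi(s')=\int f(s',a')\pi(a'\mid s')\dd a'$, so that $Pf(X)=\EE[f^\pi(S')\mid X]$.

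\section{The NPIV Model: Well-posedness}\label{sec:wp}

Define the temporal difference of a function $f$ by
$h^\pi(f)(x,s')=f(x)-\gamma f^\pi(s')$, and let $\calT$ denote conditional
expectation given $X$. Then
\[
\calT h^\pi(f)=f-\gamma Pf .
\]
The Bellman equation reads $\calT h^\pi(Q^\pi)=r$, which is an NPIV model with the
current state-action pair as the instrument. Its \textit{$L^2$-measure of
ill-posedness} is
\[
\overline\tau=\sup_{f\in L^2,\ \norm{f}_2>0}
\frac{\norm{h^\pi(f)}_2}{\norm{\calT h^\pi(f)}_2}.
\]

\begin{assumption}\label{ass:dens}
There are positive constants $p_{\min}$, $p_{1,\max}$ and $p_{2,\max}$ such that,
for all $x,x'\in\calX$: (a) $p_{\min}\le\mu(x)\le p_{1,\max}$; (b)
$q^\pi(x'\mid x)\le p_{2,\max}$. Also, $\pi$ is absolutely continuous with respect
to $\pi^b$.
\end{assumption}

Assumptions~\ref{ass:markov}--\ref{ass:dens} are Assumptions 1, 3 and 4 of
\citet{chenqi}, which are the hypotheses of their theorem. Put
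$p_{\max}=\max(p_{1,\max},p_{2,\max})$ and $\kappa=\sqrt{p_{\max}/p_{\min}}\ge1$.
We use Assumption~\ref{ass:dens} only through the inequality
$q^\pi(x'\mid x)\le\kappa^2\mu(x')$. Combined with Jensen's inequality, it gives
\begin{equation}\label{eq:jensen}
\{P|u|(x)\}^2\le P(u^2)(x)\le\kappa^2\norm{u}_2^2
\qquad\text{for all }u\in L^2\text{ and all }x\in\calX .
\end{equation}
In particular, $Pu$ is defined everywhere and
$\norm{Pu}_\infty\le\kappa\norm{u}_2$.

\subsection{Well-posedness in sup-norm after one transition}

An $L^2$ residual cannot control $f$ in sup-norm, since $f$ may be unbounded. It
does control $Pf$.

\begin{lemma}\label{lem:sup}
Let Assumptions~\ref{ass:markov}--\ref{ass:dens} hold. If $f\in L^2$ and
$g=f-\gamma Pf$, then
\[
(1-\gamma)\norm{Pf}_\infty\le\norm{Pg}_\infty\le\kappa\norm{g}_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, $Pf$ is bounded, so $g\in L^2$ and the second inequality
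holds. We have $Pf=Pg+\gamma P(Pf)$, and averaging does not increase the sup-norm.
Hence $\norm{Pf}_\infty\le\norm{Pg}_\infty+\gamma\norm{Pf}_\infty$. Subtract the
last term, which is finite.
\end{proof}

\subsection{Well-posedness in $L^2$-norm}

We can now prove Theorem 1 of \citet{chenqi}, with an explicit and smaller bound on
$\overline\tau$.

\begin{theorem}\label{thm:wp}
Let Assumptions~\ref{ass:markov}--\ref{ass:dens} hold and let $0\le\gamma<1$. For
all $Q_1,Q_2\in L^2$,
\begin{equation}\label{eq:main}
\sqrt{\frac{p_{\min}}{p_{\max}}}\,(1-\gamma)\norm{Q_1-Q_2}_2
\le\norm{\calT h^\pi(Q_1-Q_2)}_2
\le\norm{h^\pi(Q_1-Q_2)}_2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:tau}
\overline\tau\le\sqrt{1+\frac{\gamma^2\kappa^2}{(1-\gamma)^2}}
\le\frac{1}{1-\gamma}\sqrt{\frac{p_{\max}}{p_{\min}}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $f=Q_1-Q_2$ and $g=\calT h^\pi(f)$, so that $f=g+\gamma Pf$. Since $\mu$ is a
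probability density and $\kappa\ge1$, Lemma~\ref{lem:sup} gives
\begin{equation}\label{eq:l2}
\norm{f}_2\le\norm{g}_2+\gamma\norm{Pf}_\infty
\le\Big(1+\frac{\gamma\kappa}{1-\gamma}\Big)\norm{g}_2
\le\frac{\kappa}{1-\gamma}\norm{g}_2 .
\end{equation}
This is the first inequality in \eqref{eq:main}. The second follows from the
decomposition into conditional mean and variance,
\begin{equation}\label{eq:var}
\norm{h^\pi(f)}_2^2=\norm{g}_2^2+\gamma^2\,\EE\big[\Var\{f^\pi(S')\mid X\}\big].
\end{equation}
By Jensen's inequality, the conditional variance is at most $P(f^2)(X)$. Applying
the triangle inequality to $f=g+\gamma Pf$ again, now under $q^\pi(\cdot\mid x)$,
and using \eqref{eq:jensen} and Lemma~\ref{lem:sup}, we get
\[
\sqrt{P(f^2)(x)}\le\kappa\norm{g}_2+\gamma\norm{Pf}_\infty
\le\frac{\kappa}{1-\gamma}\norm{g}_2 .
\]
Substitution in \eqref{eq:var} gives the first bound in \eqref{eq:tau}. The second
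holds because $(1-\gamma)^2+\gamma^2\kappa^2\le\kappa^2$.
\end{proof}

The inequalities \eqref{eq:main} are exactly those of \citet{chenqi}. Their bound
on $\overline\tau$ is a constant multiple of the right side of \eqref{eq:tau} times
$(1+\gamma^2p_{\max}/p_{\min})^{1/2}$, so \eqref{eq:tau} implies it.
Theorem~\ref{thm:wp} can therefore replace their theorem wherever they use it. For
instance, it bounds their sieve measure of ill-posedness, which is the supremum
defining $\overline\tau$ restricted to a sieve space.

For an estimator $\widehat Q\in L^2$, take $f=\widehat Q-Q^\pi$. Then
$g=\widehat Q-r-\gamma P\widehat Q$ is the Bellman residual, and \eqref{eq:l2}
bounds the estimation error by it. Lemma~\ref{lem:sup} adds that the error and the
residual differ uniformly by at most $\gamma\kappa\norm{g}_2/(1-\gamma)$.

\begin{remark}
(1) Lemma~\ref{lem:sup} and \eqref{eq:l2} use only the bound
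$P|u|\le\kappa\norm{u}_2$. By the Cauchy--Schwarz inequality, they remain true
under the weaker condition
$\sup_x\int q^\pi(x'\mid x)^2/\mu(x')\dd x'\le\kappa^2$, which allows unbounded
densities. Second moments of density ratios were used for error propagation by
\citet{farahmand}.
(2) For $1\le p<\infty$, Assumption~\ref{ass:dens} and Jensen's inequality give
$P|u|\le\kappa^{2/p}\norm{u}_{L^p(\mu)}$. The same lines then show that
$\norm{f}_{L^p(\mu)}\le\{1+\gamma\kappa^{2/p}/(1-\gamma)\}\norm{g}_{L^p(\mu)}$ for
$f\in L^p(\mu)$. The case $p=1$ is an extension mentioned by \citet{chenqi}.
\end{remark}

\section{Lower Bounds for the Constants}\label{sec:lower}

Passing through the sup-norm may look wasteful. In the worst case it is not, and
the first inequality of Lemma~\ref{lem:sup} even leads to the optimal constant.
Write
\[
\eta=\frac{\gamma}{1-\gamma},\qquad
C_*=\frac{\eta\kappa+\sqrt{\eta^2\kappa^2+4\eta+4}}{2}.
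\]

\begin{theorem}\label{thm:sharp}
Fix $0\le\gamma<1$, $\kappa\ge1$ and $T\ge1$, and consider the models that satisfy
Assumptions~\ref{ass:markov}--\ref{ass:dens} with $p_{\max}/p_{\min}=\kappa^2$.
\begin{enumerate}
\item[(1)] In every such model, $\norm{f}_2\le C_*\norm{\calT h^\pi(f)}_2$ for all
$f\in L^2$. In one of them, equality holds for some $f$ with $\norm{f}_2>0$.
\item[(2)] If $\kappa^2\ge2$, one of them has
$\overline\tau^{\,2}\ge1+\eta^2(\kappa^2/2-1)$.
\end{enumerate}
\end{theorem}

Since $\eta\kappa\le C_*\le1+\eta\kappa$, the constant $1+\eta\kappa$ in
\eqref{eq:l2} exceeds the optimal one by at most $1$. For $\kappa\ge2$, part (2)
shows that the first bound in \eqref{eq:tau} is attained up to a factor of $2$, for
every $\gamma$.

\section{Conclusion}\label{sec:concl}

Under the density bounds of \citet{chenqi}, well-posedness in $L^2$-norm follows
from the sup-norm contraction, applied to the error after one transition. This
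gives their theorem in a few lines, without following the target policy over time,
and with constants of the optimal order. We have not examined how the smaller
constants affect finite-sample bounds for sieve estimators.

\appendix
\section{Proof of Theorem \ref{thm:sharp}}

\textbf{Step 1}: The upper bound in (1). Let $g=f-\gamma Pf$. By
Lemma~\ref{lem:sup}, $|f|\le|g|+\eta\norm{Pg}_\infty$. Let $m$ and $v$ be the mean
and the standard deviation of $|g(X)|$, so that $m^2+v^2=\norm{g}_2^2$. For each
$x$, the ratio $w_x=q^\pi(\cdot\mid x)/\mu$ takes values in $[0,\kappa^2]$ and has
mean $1$ under $\mu$. Its variance is therefore at most $\kappa^2-1$, and the
Cauchy--Schwarz inequality gives
\[
|Pg(x)|\le\EE\big[w_x(X)|g(X)|\big]\le m+v\sqrt{\kappa^2-1}.
\]
Adding a constant to $|g|$ shifts its mean and leaves its variance unchanged. Hence
\[
\norm{f}_2^2\le\Big\{(1+\eta)m+\eta v\sqrt{\kappa^2-1}\Big\}^2+v^2
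=\bigg\|M\binom{m}{v}\bigg\|_{\ell_2}^2,
\qquad
M=\begin{pmatrix}1+\eta&\eta\sqrt{\kappa^2-1}\\0&1\end{pmatrix}.
\]
The singular values $\sigma_1\ge\sigma_2$ of $M$ satisfy
$\sigma_1^2+\sigma_2^2=2+2\eta+\eta^2\kappa^2$ and $\sigma_1\sigma_2=1+\eta$. Thus
$\sigma_1-\sigma_2=\eta\kappa$ and
$\sigma_1+\sigma_2=\sqrt{\eta^2\kappa^2+4\eta+4}$, so $\sigma_1=C_*$.

\medskip\noindent
\textbf{Step 2}: Equality in (1). Let $\calS=\calA=[0,1]$, let $S_0$ be uniform,
and let $\pi^b\equiv1$. Take $q\equiv1$ and
$\pi(a\mid s)=w(a)=\kappa^2\ind\{a\le\kappa^{-2}\}$. Then $\mu\equiv1$, and the
assumptions hold with $p_{\min}=1$ and $p_{\max}=\kappa^2$. For any $g\in L^2$, the
function $Pg$ is the constant $\EE[wg]$, so $f=g+\eta Pg$ solves
$f-\gamma Pf=g$. If $\kappa=1$, the choice $g\equiv1$ gives $f\equiv1+\eta=C_*$. If
$\kappa>1$, the functions $1$ and $(w-1)/\sqrt{\kappa^2-1}$ are orthonormal, and
the map $g\mapsto f$ acts on their span with matrix $M$. A leading right singular
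vector of $M$ gives equality.

\medskip\noindent
\textbf{Step 3}: Proof of (2). Keep $\calS$, $\calA$, $S_0$ and $\pi^b$ as in Step
2. Let $\theta=2/\kappa^2\le1$, and let $\chi(s)$ equal $1$ for $s\le1/2$ and $-1$
otherwise. Define
\[
f(s,a)=\chi(s)\ind\{a\le\theta\},\qquad
q(s'\mid x)=1+f(x)\chi(s'),\qquad
\pi(a\mid s)=\theta^{-1}\ind\{a\le\theta\}.
\]
Both $\chi$ and $f$ integrate to zero, so $q$ is a transition density and the
uniform law is stationary under $\pi^b$. Hence $\mu\equiv1$ and
$q^\pi\le2/\theta=\kappa^2$, and the assumptions hold with $p_{\min}=1$ and
$p_{\max}=\kappa^2$. Here $f^\pi=\chi$ and $Pf=f$. It follows that
\[
\norm{f-\gamma Pf}_2^2=(1-\gamma)^2\theta,\qquad
\EE\big[\Var\{f^\pi(S')\mid X\}\big]=\EE[1-f(X)^2]=1-\theta .
\]
By \eqref{eq:var},
$\overline\tau^{\,2}\ge1+\eta^2(1-\theta)/\theta=1+\eta^2(\kappa^2/2-1)$.
\ \rule{0.5em}{0.5em}

\end{document}
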